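\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bE}{\mathbf{E}^{\omega}}
\newcommand{\Var}{\mathbf{Var}^{\omega}}
\newcommand{\cC}{\mathcal{C}_{\infty}}
\newcommand{\cE}{\mathcal{E}^{\omega}}
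\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\step}[1]{\par\smallskip\textsc{Step #1.}}

\begin{document}

\title[The inhomogeneous DGFF under optimal moment conditions]{Scaling limit of the discrete Gaussian free field with random conductances under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37; 60G60; 60F17; 82B41}
\keywords{Gaussian free field; random conductance model; isoperimetric inequality; Green kernel}

\begin{abstract}
We prove that the discrete Gaussian free field with ergodic conductances on $\Z^d$, $d\geq2$, converges to a continuum Gaussian free field in almost every environment, as soon as the conductances and their inverses are integrable. The convergence holds in $H^{-s}$ for all $s>d/2-1$. The moment condition and the range of $s$ are both optimal. The result extends to percolation clusters that satisfy a weak isoperimetric inequality. For i.i.d.\ conductances with an arbitrary supercritical law we find the necessary and sufficient condition for convergence in each $H^{-s}$. The main tool is a trace bound for the Green's function which needs only an $\ell^1$-Sobolev inequality.
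\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Place a spring of stiffness $\omega(e)$ on each edge $e$ of $\Z^d$. In thermal equilibrium the displacements form a centred Gaussian field whose covariance is the Green's function of a weighted Laplacian. For constant $\omega$ this is the discrete Gaussian free field (DGFF), see \cite{Bi20}. Random weights describe a disordered medium \cite{CI03}, and they also arise from gradient models with non-convex potentials \cite{BS11}. Andres, Slowik and Sokol \cite{ASS25} proved that, for ergodic weights on a sufficiently regular percolation cluster, the rescaled field converges to a continuum Gaussian free field in $H^{-s}$ for $s>d/2$. They inherit their moment condition from the quenched invariance principle for the associated random walk, and it becomes more restrictive as $d$ grows. We show that first moments suffice in every dimension, we gain up to one full derivative in the topology, and we prove that neither can be improved further. For independent weights we determine exactly when the scaling limit holds.

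\subsection{The model}
Let $d\geq2$, let $E_d$ be the set of nearest neighbour edges of $\Z^d$, and let $\PP$ be a probability measure on $\Omega=[0,\infty)^{E_d}$, with expectation $\EE$. The shifts act by $(\tau_z\omega)(\{x,y\})=\omega(\{x+z,y+z\})$. An edge is \emph{open} if its conductance $\omega(e)$ is positive.

\begin{assumption}\label{ass:law}
The law $\PP$ is stationary and ergodic under $(\tau_z)_{z\in\Z^d}$, and $\PP$-a.s.\ the open edges form exactly one infinite cluster $\cC=\cC(\omega)$.
\end{assumption}

We write $\varrho:=\PP[0\in\cC]>0$ and $\PP_0:=\PP[\,\cdot\mid0\in\cC]$. By the \emph{i.i.d.\ case} we mean that the conductances are i.i.d.\ and $\PP[\omega(e)>0]$ exceeds the bond percolation threshold $p_c(d)$. Assumption~\ref{ass:law} then holds. Orient the edges arbitrarily, let $\nabla u(e)$ be the increment of $u$ along $e$, and set
\[
\cE(u):=\sum_{e}\omega(e)\,|\nabla u(e)|^2,\qquad
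\mu^\omega(x):=\sum_{e\ni x}\omega(e),\qquad
\nu^\omega(x):=\sum_{e\ni x\text{ open}}\frac1{\omega(e)}.
\]
For bounded $\Lambda\subset\R^d$, the \emph{inhomogeneous DGFF} $\varphi^\Lambda$ is the random function on $\Z^d$ that vanishes off $\Lambda\cap\cC$ and has density proportional to $\exp(-\cE(\varphi)/2)$. We write $\mathbf P^\omega$, $\bE$ and $\Var$ for its law, expectation and variance.

Under $\rP^\omega_x$, let $X$ be the random walk that starts at $x$ and jumps along each edge $e$ at rate $\omega(e)$. Its generator is $\mathcal L^\omega$. For any path $w$ put $\sigma_\Lambda:=\inf\{t\geq0:w_t\notin\Lambda\}$. The covariance of the field is the Green's function
\[
g^\omega_\Lambda(x,y)=\rE^\omega_x\Bigl[\int_0^{\sigma_\Lambda}\one_{\{X_t=y\}}\,\md t\Bigr]\;\geq\;0,\qquad x,y\in\Lambda\cap\cC .
\]
Fix a non-empty bounded open set $D\subset\R^d$. The rescaled field is
\[
\Phi_n(x):=n^{d/2-1}\varphi^{nD}_{\lfloor nx\rfloor},\quad x\in\R^d,\qquad \Phi_n(f):=\int_{\R^d}f(x)\,\Phi_n(x)\,\md x .
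\]
Its restriction to $D$ is the field studied in \cite{ASS25}.

\subsection{Main results}
If the conductances are integrable, and also in the i.i.d.\ case, the walk has a deterministic effective covariance matrix $\Sigma^2$, see Theorem~\ref{thm:IP}. Under $\rP^\Sigma_x$, let $W$ be a Brownian motion from $x$ with this covariance. If $\Sigma^2$ is non-degenerate, let $g^\Sigma_D$ be the Green's function of $W$ in $D$. The \emph{continuum Gaussian free field} $\Phi$ is then the centred Gaussian field with
\[
\mathbf{Var}[\Phi(f)]=\varrho\int_{D\times D}f(x)f(y)\,g^\Sigma_D(x,y)\,\md x\,\md y .
\]
For $s\geq0$, $H^{-s}(D)$ is the dual of the closure of $C_c^\infty(D)$ in $H^s(\R^d)$. Restriction maps $H^{-s}(\R^d)$ continuously into $H^{-s}(D)$. We therefore prove convergence in the first space and its failure in the second.

\begin{definition}
The set $D$ is \emph{stable} if $\rP_x^\Sigma[\sigma_D=\sigma_{\bar D}]=1$ for Lebesgue-a.e.\ $x\in\R^d$.
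\end{definition}

The strongly regular domains of \cite{ASS25}, which include Lipschitz domains, are stable by \cite[Lemma~3.4]{ASS25}. Some condition is needed, since the lattices $n^{-1}\Z^d$ do not see a slit in the hyperplane $\{x_1=\sqrt2\}$.

Let $\partial^\omega A$ be the set of open edges with exactly one endpoint in $A$. Our only geometric hypothesis is the following.

\begin{assumption}\label{ass:iso}
There is $d'\in[d,\infty)$ such that, for $\PP$-a.e.\ $\omega$, there is $c(\omega)>0$ with
\begin{equation}\label{eq:iso}
|\partial^\omega A|\;\geq\;c(\omega)\,n^{d/d'-1}\,|A|^{1-1/d'}\qquad\text{for all }n\in\N,\ A\subset\cC\cap[-n,n]^d .
\end{equation}
\end{assumption}

\begin{remark}\label{rem:iso}
(i) If all edges are open, then \eqref{eq:iso} holds with $d'=d$.

(ii) It suffices to check \eqref{eq:iso} for large $n$ and for sets that are connected by open edges. Indeed, $|\partial^\omega A|\geq1$ for $A\neq\emptyset$, the left side is additive over components, and the right side is subadditive.

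(iii) Let $\theta\in(0,1)$ and $d'=(d-\theta)/(1-\theta)$. Then $n^{d/d'-1}|A|^{1-1/d'}$ is bounded for $|A|\leq Cn^\theta$, and it is always $O(|A|^{1-1/d})$. So \eqref{eq:iso} holds if $|\partial^\omega A|\geq c|A|^{1-1/d}$ for all connected $A\subset\cC\cap[-n,n]^d$ with $|A|\geq Cn^\theta$. On supercritical Bernoulli clusters the latter inequality holds a.s.\ for large $n$ as soon as $|A|\geq C(\log n)^{d/(d-1)}$, see \cite[Corollary~1.3]{Pe08}. They thus satisfy \eqref{eq:iso} for every $d'>d$.

(iv) The geometric hypothesis \cite[Assumption~1.4]{ASS25} with parameter $\theta$ implies the condition in (iii), by \cite[Lemma~2.10]{DNS18} and \cite[Remark~1.5-(ii)]{ASS25}. So it implies Assumption~\ref{ass:iso} with $d'=(d-\theta)/(1-\theta)$. There is no difference between $\PP$ and $\PP_0$ here, because the existence of $c(\omega)$ is a shift invariant event.
\end{remark}

\begin{assumption}\label{ass:mom}
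$\EE[\mu^\omega(0)]<\infty$ and $\EE[\nu^\omega(0)]<\infty$.
\end{assumption}

\begin{theorem}[Scaling limit under first moments]\label{thm:main}
Suppose that Assumptions~\ref{ass:law}, \ref{ass:iso} and~\ref{ass:mom} hold. Then $\Sigma^2$ is non-degenerate. If $D$ is stable, then for $\PP$-a.e.\ $\omega$, under $\mathbf P^\omega$,
\[
\Phi_n\;\xrightarrow[n\to\infty]{\text{law}}\;\Phi\qquad\text{in }H^{-s}(\R^d)\text{ for every }s>\frac d2-\frac d{d'},
\]
and $\Phi_n(f)\to\Phi(f)$ in law for every bounded measurable $f$. In particular, on the full lattice and on supercritical Bernoulli clusters the convergence holds for every $s>d/2-1$.
\end{theorem}

The closest earlier result is \cite[Theorem~1.11]{ASS25}. It gives convergence for $s>d/2$ if $\mu^\omega(0)\in L^p(\PP)$ and $\nu^\omega(0)\in L^q(\PP)$ with $1/p+1/q<2(1-\theta)/(d-\theta)$. It also requires volume regularity, a relative isoperimetric inequality and a bound on chemical distances. On the full lattice its moment condition can be relaxed to $1/p+1/q<2/(d-1)$, see \cite[Remark~1.14]{ASS25} and \cite{BS20}. Theorem~\ref{thm:main} contains these statements and needs only $p=q=1$.

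Uniformly elliptic conductances with a finite range of dependence were treated in \cite{CR24}. On the full lattice, homogenization of the energy $\cE$ under first moments is due to Neukamm, Sch\"affner and Schl\"omerkemper \cite{NSS17}, see also \cite{FHS19}. For that case the convergence of $\Phi_n(f)$ with a fixed $f$ is essentially a consequence of their work, and what is new is the convergence in the optimal spaces.

\begin{theorem}[Optimality]\label{thm:opt}\leavevmode
\begin{enumerate}[(i)]
\item In the setting of Theorem~\ref{thm:main}, $\PP$-a.s., $(\Phi_n)$ is not tight in $H^{-s}(D)$ for any $s\in[0,d/2-1]$.
\item For every $d'\in(d,\infty)$ there is a law satisfying Assumptions~\ref{ass:law}, \ref{ass:iso} (with this $d'$) and~\ref{ass:mom} such that, $\PP$-a.s., $(\Phi_n)$ is not tight in $H^{-s}(D)$ for any $s\in[0,d/2-d/d')$.
\item There is a law satisfying Assumptions~\ref{ass:law} and~\ref{ass:mom} such that, $\PP$-a.s., the sequence $\Var[\Phi_n(f)]$ is unbounded for every non-zero $f\in C_c(D)$.
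\item Let $\lambda$ be any probability measure on $(0,\infty)$ with $\int(t+t^{-1})\,\lambda(\md t)=\infty$. There is a stationary ergodic law under which every $\omega(e)$ has distribution $\lambda$ and, $\PP$-a.s., $\Var[\Phi_n(f)]$ tends to $0$ or to $\infty$ for every non-negative $f\in C_c(D)$.
\end{enumerate}
\end{theorem}

By (iv), Assumption~\ref{ass:mom} is the exact condition on the common distribution of positive conductances that guarantees the scaling limit in all ergodic environments. Under independence much less is needed, and the answer depends on $s$. For $s>d/2-1$ define
\begin{equation}\label{eq:psi}
\psi_s(y):=\begin{cases}y^{d/(2+2s)},&s<d/2,\\ \bigl(y\log(\me+y)\bigr)^{d/(d+2)},&s=d/2,\\ y^{d/(d+2)},&s>d/2,\end{cases}
\end{equation}
and let $Z:=1/\mu^\omega(0)$ if $\mu^\omega(0)>0$, and $Z:=0$ otherwise.

\begin{theorem}[Independent conductances]\label{thm:iid}
Consider the i.i.d.\ case and let $D$ be stable.
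\begin{enumerate}[(i)]
\item Let $s>d/2-1$. If $\EE[\psi_s(Z)]<\infty$, then $\PP$-a.s.\ $\Phi_n\to\Phi$ in law in $H^{-s}(\R^d)$. Otherwise, $\PP$-a.s., $(\Phi_n)$ is not tight in $H^{-s}(D)$.
\item If $\EE[Z^{d/(d+2)}]<\infty$, then $\PP$-a.s.\ $\Phi_n(f)\to\Phi(f)$ in law for every bounded measurable $f$. Otherwise, $\PP$-a.s., $\Var[\Phi_n(f)]$ is unbounded for every non-zero $f\in C_c(D)$.
\end{enumerate}
\end{theorem}

The upper tail of $\omega(e)$ plays no role. For example, let $\PP[\omega(e)\leq t]=t^\gamma$ on $[0,1]$ and $s>d/2-1$. Then the field converges in $H^{-s}$ if and only if $\gamma>1/(4+4\min\{s,d/2\})$. In comparison, the walk satisfies a quenched invariance principle for every $\gamma>0$ \cite{BP07,Ma08,ABDH13}, and the threshold for its local limit theorem is $\gamma=1/4$ \cite{BKM15}.

Our last result describes what survives with no geometric hypothesis and no negative moment. Let $\Lambda_n:=nD\cap\cC$, and let $u_n(x):=n^{-2}\rE^\omega_x[\sigma_{nD}]$ be the rescaled mean exit time.

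\begin{theorem}[Arbitrary clusters]\label{thm:gen}
Suppose that Assumption~\ref{ass:law} holds and $\EE[\mu^\omega(0)]<\infty$, or consider the i.i.d.\ case. Let $\Sigma^2$ be non-degenerate and $D$ stable. Then, for $\PP$-a.e.\ $\omega$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Phi_n(f)\to\Phi(f)$ in law for every bounded measurable $f$.
\item $\Phi_n\to\Phi$ in law in $H^{-s}(\R^d)$ for every $s>d/2$.
\item $\lim_{K\to\infty}\limsup_{n\to\infty}n^{-d}\sum_{x\in\Lambda_n}(u_n(x)-K)_+=0$.
\end{enumerate}
Whether or not they hold, there are sets $A_n(\omega)\subset\Lambda_n$ with $|\Lambda_n\setminus A_n|=o(n^d)$ such that (a) and (b) are true with $\varphi^{nD}\one_{A_n}$ in place of $\varphi^{nD}$.
\end{theorem}

\subsection{Main ideas and methods}
As in \cite{ASS25}, we identify the limit through an invariance principle in which the starting point of the walk is averaged over a macroscopic region. There it is deduced from the quenched invariance principle, and it is combined with a uniform bound on mean exit times. Both inputs need high moments, and we avoid both. The averaged principle holds under a first moment alone, by the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ88}. It is an almost sure version of the annealed results in \cite{KV86,DFGW89}; for resolvents and semigroups on the whole space such a version is due to Faggionato \cite{Fa23}. The exit times only have to be uniformly integrable.

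The main new ingredient is Proposition~\ref{prop:trace}. It bounds the second moment of any Hilbert norm of the field by the $\ell^1$-Sobolev constant and the total resistance. We embed the graph in a Hilbert space by means of the Green's function and group the vertices, on every scale, by their distance in this embedding. These groups replace the balls and Poincar\'e inequalities of a usual multiscale argument. The estimate is related by duality to oblivious routing, where the general result of R\"acke \cite{Ra08} loses a logarithm of the volume that we cannot afford. The greedy grouping rule is a standard device in facility location, cf.\ \cite{MP03}. In the i.i.d.\ case we apply the estimate to the cluster of edges with $\omega(e)\geq\alpha$ and treat its holes separately, using the decomposition of \cite{BP07,Ma08}.

\subsection{Open problems}
For $d'>d$ we do not decide the endpoint $s=d/2-d/d'$. Nor do we identify a limit, under another normalization, in the i.i.d.\ case with $\EE[Z^{d/(d+2)}]=\infty$. Our results give neither a quenched invariance principle from a fixed starting point nor a pointwise limit of the Green's function.

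The traps behind Theorem~\ref{thm:iid} also show that \cite[Conjecture~1.16]{ASS25}, on the centred maximum in $d=2$, needs more than a moment condition. Take i.i.d.\ conductances with $\PP[\omega(e)\leq t]=t^\gamma$ and $\gamma$ as large as desired. Then $\PP[\mu^\omega(x)\leq4n^{-1/(4\gamma)}]\geq1/n$, independently over even sites $x$. By the Borel--Cantelli lemma, $[-n,n]^2$ contains such a site for all large $n$. The field has variance at least $n^{1/(4\gamma)}/4$ there, by \eqref{eq:lower} below. Hence no centring of order $\log n$ makes the maximum tight. It remains to find the right hypothesis for that conjecture.

\medskip
Section~\ref{sec:trace} contains the trace inequality and Section~\ref{sec:IP} the invariance principle. Theorems~\ref{thm:gen} and~\ref{thm:main} are proved in Section~\ref{sec:limit}, Theorem~\ref{thm:iid} in Section~\ref{sec:iid} and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}. Positive constants $c$ and $C$ may change from line to line. They may depend on fixed parameters and, in almost sure statements, on $\omega$, but never on $n$. We write $\asymp$ for two-sided bounds with such constants.

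\section{A trace inequality for Green's functions and applications}\label{sec:trace}

\subsection{Notation and preliminaries}
Let $\Lambda\subset\cC$ be finite. Functions in $\R^\Lambda$ are extended by zero, $\|\cdot\|_a$ is the $\ell^a$-norm for the counting measure, and $\|\nabla u\|_1:=\sum_{e\text{ open}}|\nabla u(e)|$. Throughout, $H$ is a real separable Hilbert space with norm $|\cdot|$. For a linear map $T\colon\R^\Lambda\to H$ we write $\|T\|_a$ for its norm as a map from $\ell^a(\Lambda)$. In particular, $\|T\|_1=\max_x|T\delta_x|$.

Since $g^\omega_\Lambda$ is the inverse of $-\mathcal L^\omega$ on $\R^\Lambda$,
\begin{equation}\label{eq:var}
\Var\bigl[\langle f,\varphi^\Lambda\rangle\bigr]=\sup_{u\in\R^\Lambda\setminus\{0\}}\frac{\langle f,u\rangle^2}{\cE(u)} .
\end{equation}
Apply this to each coordinate in an orthonormal basis of $H$ and sum. For non-zero $u\in\R^\Lambda$ and vectors $h_e\in H$ we obtain, using the Cauchy--Schwarz inequality in the second case,
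\begin{align}
\bE\bigl[|T\varphi^\Lambda|^2\bigr]&\;\geq\;|Tu|^2/\cE(u),\label{eq:lower}\\
\bE\Bigl[\Bigl|\sum_{e\text{ open}}\nabla\varphi^\Lambda(e)\,h_e\Bigr|^2\Bigr]&\;\leq\;\sum_{e\text{ open}}\frac{|h_e|^2}{\omega(e)}.\label{eq:thomson}
\end{align}

We use the ergodic theorem in the following form. If $F\in L^1(\PP)$, then $\PP$-a.s., for all Riemann integrable $f$ with compact support,
\begin{equation}\label{eq:erg}
n^{-d}\sum_{z\in\Z^d}f(z/n)\,F(\tau_z\omega)\;\longrightarrow\;\EE[F]\int f(x)\,\md x .
\end{equation}
This follows from the case of boxes, see \cite{KP87}, by enclosing $f$ between step functions.

\subsection{Trace inequality}
\begin{prop}\label{prop:trace}
Let $1\leq a<m<\infty$. Let $\Lambda\subset\cC$ be finite, and suppose that
\begin{equation}\label{eq:sob}
\|u\|_m\leq S\,\|\nabla u\|_1\qquad\text{for all }u\in\R^\Lambda .
\end{equation}
Then, with $C_1$ depending only on $a$ and $m$, every linear map $T\colon\R^\Lambda\to H$ satisfies
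\[
\bE\bigl[|T\varphi^\Lambda|^2\bigr]\;\leq\;C_1\,S^2\,|\Lambda|^{2/a-2/m}\,\|T\|_a^2\,\sum_{x\in\Lambda}\nu^\omega(x).
\]
\end{prop}

\begin{proof}
In the first three steps we show that every $U\colon\Z^d\to H$ that vanishes off $\Lambda$ satisfies
\begin{equation}\label{eq:dual}
\sum_{x\in\Lambda}\langle T\delta_x,U(x)\rangle\;\leq\;C(a,m)\,S\,|\Lambda|^{1/a-1/m}\,\|T\|_a\,\|\nabla U\|_1 .
\end{equation}
Put $d_U(x,y):=|U(x)-U(y)|$. For $t\in\N$ and $x\in\Lambda$ define
\[
r_t(x):=|U(x)|\wedge\inf\bigl\{r\geq0:\#\{y\in\Lambda:d_U(x,y)\leq r\}\geq t\bigr\},\qquad R(t):=\sum_{x\in\Lambda}r_t(x),
\]
where $\inf\emptyset=\infty$. Then $r_1=0$ and $|r_t(x)-r_t(y)|\leq d_U(x,y)$. Fewer than $t$ points $y\in\Lambda$ satisfy $d_U(x,y)<r_t(x)$. If $r_t(x)<|U(x)|$, then at least $t$ of them satisfy $d_U(x,y)\leq r_t(x)$. Fix an integer $L=L(m)$ with $L^{1-1/m}\geq4$.

\step{1} We claim that
\begin{equation}\label{eq:R}
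R(t)\leq8L^{1/m}\,S\,t^{1-1/m}\,\|\nabla U\|_1,\qquad t=1,L,L^2,\dots
\end{equation}
This is trivial for $t=1$. Let $t\geq L$, and for $z\in\Lambda$ set
\[
v_z(y):=\bigl(r_t(z)/2-d_U(y,z)\bigr)_+,\qquad y\in\Z^d .
\]
Off $\Lambda$ we have $d_U(y,z)=|U(z)|\geq r_t(z)$, so $v_z\in\R^\Lambda$. Moreover, $|\nabla v_z(e)|\leq|\nabla U(e)|$. If $v_z(y)>0$, then $r_t(y)\geq r_t(z)-d_U(y,z)>d_U(y,z)$. For a given $y$ this happens for fewer than $t$ points $z$. Hence, for each edge $e$, at most $2t$ of the increments $\nabla v_z(e)$ are non-zero, and
\[
\sum_{z\in\Lambda}\|\nabla v_z\|_1\leq2t\,\|\nabla U\|_1 .
\]
On the other hand, $\|v_z\|_m\geq(t/L)^{1/m}\bigl(r_t(z)/2-r_{t/L}(z)\bigr)$. Indeed, if the bracket is positive, then $r_{t/L}(z)<|U(z)|$, so at least $t/L$ points lie within distance $r_{t/L}(z)$ of $z$. We apply \eqref{eq:sob} to $v_z$ and sum over $z$. This gives
\[
R(t)\leq2R(t/L)+4L^{1/m}\,S\,t^{1-1/m}\,\|\nabla U\|_1 ,
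\]
and \eqref{eq:R} follows by induction and the choice of $L$.

\step{2} For each $t\in\N$ we construct a symmetric matrix $B_t$ on $\Lambda\times\Lambda$, with entries in $[0,1/t]$ and row sums at most one, such that
\begin{equation}\label{eq:B}
\sum_{x\in\Lambda}\bigl|U(x)-(B_tU)(x)\bigr|\leq4R(t).
\end{equation}
We select a finite set of \emph{centres} in $H$. Start with the single centre $0$. Visit the points $x\in\Lambda$ in order of non-decreasing $r_t(x)$, and add $U(x)$ as a centre if its distance from all existing centres exceeds $2r_t(x)$. At the end, assign each $x\in\Lambda$ to a centre $\zeta(x)$ that is nearest to $U(x)$. Then $|U(x)-\zeta(x)|\leq2r_t(x)$. The points assigned to a centre form its \emph{cell}.

Suppose that the centre $U(z)$ was added when $z$ was visited. Its distance from any other centre exceeds $2r_t(z)$. For earlier centres this is the selection rule, and for later ones it follows from the rule and the order of the visits. In particular $|U(z)|>r_t(z)$. So at least $t$ points $y\in\Lambda$ satisfy $d_U(y,z)\leq r_t(z)$, and all of them are assigned to $U(z)$. Thus the cell of every non-zero centre has at least $t$ points.

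Set $B_t(x,y):=1/|\Gamma|$ if $x$ and $y$ lie in the same cell $\Gamma$ of a non-zero centre, and $B_t(x,y):=0$ otherwise. Then $B_t\zeta=\zeta$, and so $U-B_tU=(I-B_t)(U-\zeta)$. This yields \eqref{eq:B}. Note that $B_t=0$ for $t>|\Lambda|$.

\step{3} Let $J$ be minimal with $L^J>|\Lambda|$. Put $M_0:=I$ and $M_j:=M_{j-1}B_{L^j}$. Then $M_J=0$, so that
\[
U=\sum_{j=0}^{J-1}M_j\,(U-B_{L^{j+1}}U).
\]
The matrix $M_j$ has entries in $[0,L^{-j}]$, and its row and column sums are at most one. Therefore $\|M_j(\cdot,y)\|_a\leq L^{-j(1-1/a)}$ for every $y$. By \eqref{eq:B} and \eqref{eq:R},
\begin{align*}
\sum_{x\in\Lambda}\langle T\delta_x,U(x)\rangle
&=\sum_{j=0}^{J-1}\sum_{y\in\Lambda}\bigl\langle TM_j(\cdot,y),\,(U-B_{L^{j+1}}U)(y)\bigr\rangle\\
&\leq32L\,S\,\|T\|_a\,\|\nabla U\|_1\sum_{j=0}^{J-1}L^{j(1/a-1/m)} .
\end{align*}
Since $a<m$ and $L^{J-1}\leq|\Lambda|$, this proves \eqref{eq:dual}.

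\step{4} Take $U(x):=\sum_{y\in\Lambda}g^\omega_\Lambda(x,y)\,T\delta_y$. Then $-\mathcal L^\omega U(x)=T\delta_x$ on $\Lambda$, and hence
\[
\bE\bigl[|T\varphi^\Lambda|^2\bigr]=\sum_{x\in\Lambda}\langle T\delta_x,U(x)\rangle=\sum_e\omega(e)\,|\nabla U(e)|^2 .
\]
The Cauchy--Schwarz inequality gives $\|\nabla U\|_1^2\leq\bE[|T\varphi^\Lambda|^2]\sum_{x\in\Lambda}\nu^\omega(x)$. Inserting this into \eqref{eq:dual} completes the proof.
\end{proof}

Under Assumption~\ref{ass:iso} put $m:=d'/(d'-1)\in(1,2]$. For fixed $R\in\N$ and $u$ supported in $\cC\cap[-Rn,Rn]^d$, Minkowski's inequality, \eqref{eq:iso} and the co-area formula give
\begin{equation}\label{eq:sobn}
\|u\|_m\leq\int_0^\infty\bigl|\{|u|>t\}\bigr|^{1/m}\,\md t\leq C\,n^{1-d/d'}\,\|\nabla u\|_1 .
\end{equation}

\begin{coro}\label{cor:trace}
Suppose that Assumptions~\ref{ass:law}, \ref{ass:iso} and~\ref{ass:mom} hold, and let $1\leq a<d'/(d'-1)$. For $\PP$-a.e.\ $\omega$ there is $C$ such that, for all $n$ and all linear $T\colon\R^{\Lambda_n}\to H$,
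\[
\bE\bigl[|T\varphi^{nD}|^2\bigr]\leq C\,n^{2-d+2d/a}\,\|T\|_a^2 .
\]
\end{coro}

\begin{proof}
Apply Proposition~\ref{prop:trace} with $S=Cn^{1-d+d/m}$ from \eqref{eq:sobn}. Both $|\Lambda_n|$ and $\sum_{x\in\Lambda_n}\nu^\omega(x)$ are $O(n^d)$, by \eqref{eq:erg}.
\end{proof}

\section{An invariance principle for averaged starting points}\label{sec:IP}

\subsection{Convergence of the walk}
Let $X^n_t:=n^{-1}X_{n^2t}$, and let $\mathbb D_{t_0}$ be the Skorokhod space of paths $[0,t_0]\to\R^d$.

\begin{theorem}\label{thm:IP}
Suppose that Assumption~\ref{ass:law} holds and $\EE[\mu^\omega(0)]<\infty$, or consider the i.i.d.\ case. There is a deterministic covariance matrix $\Sigma^2$, non-degenerate in the i.i.d.\ case, with the following property. For $\PP$-a.e.\ $\omega$ and all $R,t_0\in\N$, the distribution of $X^n$ under the finite measure
\[
\mathfrak m_n:=n^{-d}\sum_{z\in\cC\cap[-Rn,Rn]^d}\rP^\omega_z
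\]
converges weakly on $\mathbb D_{t_0}$ to $\varrho\int_{[-R,R]^d}\rP^\Sigma_x\,\md x$.
\end{theorem}

We recall two known results. In the i.i.d.\ case, for $\PP_0$-a.e.\ $\omega$, the process $X^n$ converges in law under $\rP_0^\omega$ to a Brownian motion whose covariance is a deterministic positive multiple of the identity \cite[Theorem~1.1]{ABDH13}. In this case we set $\chi:=0$.

If Assumption~\ref{ass:law} holds and $\EE[\mu^\omega(0)]<\infty$, then the walk does not explode, and there is a corrector $\chi\colon\Omega\times\Z^d\to\R^d$ with the following properties, see \cite[Section~2.1]{DNS18} or \cite{Bi11}.
\begin{enumerate}[(C1)]
\item For $\PP$-a.e.\ $\omega$ there is $\chi^\omega\colon\cC\to\R^d$ with $\chi^\omega(y)-\chi^\omega(x)=\chi(\tau_x\omega,y-x)$ for all $x,y\in\cC$.
\item For every $\varepsilon>0$ there is a bounded measurable $b\colon\Omega\to\R^d$ with
\[
\EE_0\Bigl[\sum\nolimits_{|x|=1}\omega(\{0,x\})\,\bigl|\chi(\omega,x)-b(\tau_x\omega)+b(\omega)\bigr|^2\Bigr]\leq\varepsilon .
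\]
\item For $\PP_0$-a.e.\ $\omega$, the diffusively rescaled martingale $X_t-\chi(\omega,X_t)$ converges in law under $\rP_0^\omega$ to a possibly degenerate Brownian motion with covariance
\[
\Sigma^2=\EE_0\Bigl[\sum\nolimits_{|x|=1}\omega(\{0,x\})\,(x-\chi(\omega,x))(x-\chi(\omega,x))^{\mathrm T}\Bigr].
\]
\end{enumerate}
Here $\chi$ is the orthogonal projection of the position field onto the closure of the gradients $b(\tau_x\omega)-b(\omega)$, in the norm appearing in (C2). None of these facts uses a geometric hypothesis or a negative moment.

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
Set $M^n_t:=X^n_t-n^{-1}\bigl(\chi^\omega(X_{n^2t})-\chi^\omega(X_0)\bigr)$.

\step{1} We first prove the assertion for $M^n$; compare \cite[Theorem~3.1]{ASS25}. If $0\in\cC$, let $\Delta_n(\omega)$ be the bounded Lipschitz distance between $\rP^\Sigma_0$ and the law of $M^n$ under $\rP_0^\omega$. Otherwise set $\Delta_n(\omega):=0$. These variables are uniformly bounded and tend to zero a.s. Adding a constant to paths is an isometry of $\mathbb D_{t_0}$. So, for $F$ of bounded Lipschitz norm at most one and $z\in\cC$,
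\[
\bigl|\rE^\omega_z[F(M^n)]-\rE^\Sigma_{z/n}[F(W)]\bigr|\leq\Delta_n(\tau_z\omega).
\]
By \eqref{eq:erg}, a.s.\ for every $N$,
\[
\limsup_{n\to\infty}n^{-d}\sum_{|z|_\infty\leq Rn}\Delta_n(\tau_z\omega)\leq(2R)^d\,\EE\Bigl[\sup_{k\geq N}\Delta_k\Bigr],
\]
and the right side vanishes as $N\to\infty$. It remains to apply \eqref{eq:erg} to $\one_{\{0\in\cC\}}$ and the function $x\mapsto\rE^\Sigma_x[F(W)]\one_{[-R,R]^d}(x)$. This also finishes the i.i.d.\ case.

\step{2} We show that $\sup_{t\leq t_0}|X^n_t-M^n_t|\to0$ in $\mathfrak m_n$-measure. Fix an integer $R'>R+1$, and let $V_n:=\cC\cap[-R'n-1,R'n+1]^d$. Let $\bar X$ be the walk with all jumps out of $V_n$ suppressed. We couple it to agree with $X$ up to and including the time $\sigma_n$ at which $X$ leaves $[-R'n,R'n]^d$.

Start $\bar X$ from the counting measure on $V_n$, which is reversible, and let $t_1:=t_0n^2$. For $h\colon V_n\to\R^d$ let $N$ and $\hat N$ be the Dynkin martingales of $h$ for $\bar X$ and for its time reversal on $[0,t_1]$. The drift terms cancel, and at all times $t\leq t_1$ without a jump
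\[
2\bigl(h(\bar X_t)-h(\bar X_0)\bigr)=N_t-\bigl(\hat N_{t_1}-\hat N_{t_1-t}\bigr).
\]
Both $N_{t_1}$ and $\hat N_{t_1}$ have second moment $2t_1\sum_{e\subset V_n}\omega(e)|\nabla h(e)|^2$. By Doob's inequality,
\[
\sum_{z\in V_n}\rE^\omega_z\Bigl[\sup_{t\leq t_1}|h(\bar X_t)-h(\bar X_0)|^2\Bigr]\leq C\,t_1\sum_{e\subset V_n}\omega(e)\,|\nabla h(e)|^2
\]
with an absolute constant $C$. Take $h(x):=\chi^\omega(x)-b(\tau_x\omega)$ with $b$ from (C2). As $b$ is bounded, (C1) and \eqref{eq:erg} give, a.s.,
\[
\limsup_{n\to\infty}\int\sup_{t\leq t_0\wedge(\sigma_n/n^2)}|X^n_t-M^n_t|^2\,\md\mathfrak m_n\leq C\,t_0\,(2R')^d\,\varepsilon .
\]
Letting $\varepsilon\to0$ along a sequence shows that the left side is zero. Finally, if $\sigma_n\leq t_1$ and the last supremum is at most one, then $\sup_{t\leq t_0}|M^n_t|\geq R'-1$. By Step~1, the upper limit of the $\mathfrak m_n$-measure of this event tends to zero as $R'\to\infty$.
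\end{proof}

\subsection{Non-degeneracy}
\begin{prop}\label{prop:nondeg}
Under Assumptions~\ref{ass:law}, \ref{ass:iso} and~\ref{ass:mom}, the matrix $\Sigma^2$ is non-degenerate.
\end{prop}

\begin{proof}
Suppose that $\xi\cdot\Sigma^2\xi=0$ for a unit vector $\xi$. For $\delta\in(0,1/2)$ let $D_\delta:=\{x:|x|<1,\ |\xi\cdot x|<\delta\}$ and $\Lambda:=nD_\delta\cap\cC$. By \eqref{eq:var}, H\"older's inequality, \eqref{eq:sobn} and the Cauchy--Schwarz inequality,
\[
\sum_{x\in\Lambda}\rE^\omega_x[\sigma_{nD_\delta}]=\Var\bigl[\langle1,\varphi^\Lambda\rangle\bigr]\leq C\,n^{2-2d/d'}\,|\Lambda|^{2/d'}\sum_{x\in\Lambda}\nu^\omega(x).
\]
By \eqref{eq:erg} this is at most $C\delta^{1+2/d'}n^{d+2}$ for large $n$, where $C$ does not depend on $\delta$.

The paths with $\sup_{t\leq1}|w_t|<1$ and $\sup_{t\leq1}|\xi\cdot w_t|<\delta$ form an open subset of $\mathbb D_1$. Since $\xi\cdot W$ is constant, the limit measure in Theorem~\ref{thm:IP} gives this set mass at least $c\delta$. So the same sum is at least $c\delta n^{d+2}/2$ for large $n$. For small $\delta$ the two bounds contradict each other.
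\end{proof}

\section{Scaling limit of the field}\label{sec:limit}
In this section we work under the hypotheses of Theorem~\ref{thm:gen} and fix $\omega$ for which the conclusion of Theorem~\ref{thm:IP} holds. Let $Q_0$ be a compact cube that contains $D$ and the supports of all $\Phi_n$.

\subsection{Convergence of the variances}
Write $(f,h)_n:=n^{-d}\sum_{x\in\Lambda_n}f(x)h(x)$ and
\[
P^n_th(x):=\rE^\omega_x\bigl[h(X_{n^2t});\,\sigma_{nD}>n^2t\bigr],\qquad G_n:=\int_0^\infty P^n_t\,\md t .
\]
The operators $P^n_t$ are self-adjoint contractions for $(\cdot,\cdot)_n$, and $u_n=G_n1$. For bounded measurable $f$ let $f_n(z)$ be the average of $f$ over $(z+[0,1)^d)/n$. Then
\[
\Var[\Phi_n(f)]=\int_0^\infty(f_n,P^n_tf_n)_n\,\md t,\qquad\mathbf{Var}[\Phi(f)]=\int_0^\infty q_f(t)\,\md t,
\]
where $q_f(t):=\varrho\int_Df(x)\,\rE^\Sigma_x[f(W_t);\sigma_D>t]\,\md x$. We abbreviate $p_n(t):=(1,P^n_t1)_n$ and $p(t):=q_1(t)$. The function $p$ is non-increasing and integrable, the $p_n$ are uniformly bounded, and
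\begin{equation}\label{eq:dom}
|(f_n,P^n_tf_n)_n|\leq\|f\|_\infty^2\,p_n(t).
\end{equation}

\begin{lemma}\label{lem:semigroup}
Let $t>0$ be a continuity point of $p$. Then $(f_n,P^n_tf_n)_n\to q_f(t)$ for every bounded measurable $f$.
\end{lemma}

\begin{proof}
Let $f$ be continuous first, so that $f_n(z)-f(z/n)\to0$ uniformly on $\Lambda_n$. For $t_0>t$, consider the functional $f(w_0)f(w_t)\one_{\{w_r\in D\ \forall r\leq t\}}$ on $\mathbb D_{t_0}$. It is continuous at each continuous path with $\sigma_D>t$ or $\sigma_{\bar D}<t$. By stability and the choice of $t$, these paths have full measure under the limit in Theorem~\ref{thm:IP}. This proves the claim for continuous $f$. By Jensen's inequality, $(h_n,h_n)_n\leq\|h\|^2_{L^2(Q_0)}$ for all $h$. As all semigroups involved are contractions, the general case follows by approximation in $L^2(Q_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
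Below, $t_0$ always denotes a continuity point of $p$.

\step{1} We have $u_n\leq t_0+\int_{t_0}^\infty P^n_t1\,\md t$ and $\int_{t_0}^\infty p_n(t)\,\md t=(u_n,P^n_{t_0}1)_n$. Hence, for all $K>0$,
\begin{equation}\label{eq:tail}
\bigl((u_n-t_0)_+,1\bigr)_n\;\leq\;\int_{t_0}^\infty p_n(t)\,\md t\;\leq\;\bigl((u_n-K)_+,1\bigr)_n+K\,p_n(t_0).
\end{equation}
Assume (c). Letting $n$, $t_0$ and $K$ tend to infinity in this order gives $\lim_{t_0}\limsup_n\int_{t_0}^\infty p_n=0$. By Lemma~\ref{lem:semigroup} and \eqref{eq:dom} the variances converge, which is (a).

Assume (a). Since $g^\omega_{nD}\geq0$, we have $\bE[|\Phi_n(\me^{\mathrm i\xi\cdot})|^2]\leq\Var[\Phi_n(1)]\leq C$ for all $\xi\in\R^d$. So $\Phi_n$ has bounded second moments in $H^{-s'}(\R^d)$ for every $s'>d/2$. The fields are supported in $Q_0$, and Rellich's theorem gives tightness in $H^{-s}(\R^d)$ for $s>s'$. By (a) every limit point has the law of $\Phi$. This is (b).

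Assume (b), and test with a function in $C_c^\infty(\R^d)$ that equals one on $Q_0$. For centred Gaussian variables convergence in law implies convergence of the variances, so $\int_0^\infty p_n\to\int_0^\infty p$. By Lemma~\ref{lem:semigroup}, also $\int_{t_0}^\infty p_n\to\int_{t_0}^\infty p$. The first inequality in \eqref{eq:tail} yields (c).

\step{2} Let $A:=\{x\in\Lambda_n:u_n(x)\leq K\}$ and $v:=(u_n/K)\wedge1$. Since $|\nabla v|^2\leq K^{-1}\nabla v\,\nabla u_n$ and $-n^2\mathcal L^\omega u_n=1$ on $\Lambda_n$, we have $n^{2-d}\cE(v)\leq K^{-1}(v,1)_n\leq C/K$. The spectral theorem and the inequality $1\leq\me^{-y}+y$ give
\begin{equation}\label{eq:few}
n^{-d}|\Lambda_n\setminus A|\leq(v,v)_n\leq(v,P^n_{t_0}v)_n+t_0\,n^{2-d}\cE(v)\leq p_n(t_0)+Ct_0/K .
\end{equation}
By the strong Markov property at the first visit to $A$, we have $G_n\one_A\leq K$ on all of $\Lambda_n$. Therefore
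\[
(\one_A,G_n\one_A)_n\leq\int_0^{t_0}p_n(t)\,\md t+(P^n_{t_0}\one_A,G_n\one_A)_n\leq\int_0^{t_0}p_n(t)\,\md t+K\,p_n(t_0).
\]
For each fixed $K$, letting $n\to\infty$ and then $t_0\to\infty$, we get $\limsup_n(\one_A,G_n\one_A)_n\leq\int_0^\infty p$. By a diagonal argument this remains true for $A=A_n:=\{u_n\leq K_n\}$, with some sequence $K_n\to\infty$.

By \eqref{eq:few}, $|\Lambda_n\setminus A_n|=o(n^d)$. So Lemma~\ref{lem:semigroup} also holds with $f_n\one_{A_n}$ in place of $f_n$. In \eqref{eq:dom} we may then replace $p_n$ by $\tilde p_n(t):=(\one_{A_n},P^n_t\one_{A_n})_n$. We know that $\tilde p_n\to p$ a.e.\ and $\limsup_n\int\tilde p_n\leq\int p$, so $\tilde p_n\to p$ in $L^1(0,\infty)$. This gives (a) for the truncated field, and (b) follows as in Step~1.
\end{proof}

\subsection{Convergence in Sobolev spaces}
For $v\in\R^{\Lambda_n}$ put $(\iota_nv)(x):=n^{d/2-1}v(\lfloor nx\rfloor)$, so that $\Phi_n=\iota_n\varphi^{nD}$. Let $Q$ be a cube of side $\ell\leq1$. The Fourier transform of $\one_Q$ is of order $\ell^d$ for $|\xi|\leq1/\ell$, and the other frequencies contribute $O(\ell^{d+2s})$ to its squared $H^{-s}$-norm. Thus, for $s\geq0$,
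\begin{equation}\label{eq:cube}
\|\one_Q\|^2_{H^{-s}(\R^d)}\asymp\ell^{2d}\int_{|\xi|\leq1/\ell}(1+|\xi|^2)^{-s}\,\md\xi .
\end{equation}
In particular,
\begin{equation}\label{eq:b}
\|\iota_n\delta_x\|^2_{H^{-s}(\R^d)}\asymp\frac1{b_s(n)},\qquad
b_s(n):=\begin{cases}n^{2+2s},&s<d/2,\\ n^{d+2}/\log(\me n),&s=d/2,\\ n^{d+2},&s>d/2.\end{cases}
\end{equation}

\begin{prop}\label{prop:tight}
Let $a\in(1,2]$ and $s>d/a-d/2$. Suppose there are $C$ and numbers $y_n=o(b_s(n))$ such that, for all $n$ and all linear $T\colon\R^{\Lambda_n}\to H$,
\begin{equation}\label{eq:hyp}
\bE\bigl[|T\varphi^{nD}|^2\bigr]\leq C\,n^{2-d+2d/a}\,\|T\|_a^2+y_n\,\|T\|_1^2 .
\end{equation}
Then statement (a) of Theorem~\ref{thm:gen} holds, and $\Phi_n\to\Phi$ in law in $H^{-s}(\R^d)$.
\end{prop}

\begin{proof}
\textsc{Step 1.} For $A\subset\Lambda_n$ take $Tv:=n^{-d/2-1}\sum_{x\in A}v(x)$. Since $b_s(n)\leq n^{d+2}$, we get
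\[
(\one_A,G_n\one_A)_n\leq C\,(|A|/n^d)^{2-2/a}+o(1),
\]
uniformly in $A$. The choice $A=\Lambda_n$ gives $(u_n,1)_n\leq C$. Hence $A=\{u_n>K\}$ has at most $Cn^d/K$ points. Since $(u_n,\one_A)_n^2\leq(1,G_n1)_n(\one_A,G_n\one_A)_n$, statement (c) of Theorem~\ref{thm:gen} follows, and so does (a).

\step{2} Choose an orthonormal basis of $H:=H^{-s}(\R^d)$ that consists of Schwartz functions. Each coordinate of $\Phi_n$ is of the form $\Phi_n(f)$ with $f$ bounded. By (a), any finite set of coordinates converges jointly in law.

Let $\Pi_k$ be the projection onto the orthogonal complement of the first $k$ basis vectors. As $s>d/a-d/2$, the embedding $L^a(Q_0)\to H$ is compact, by the Rellich--Kondrachov theorem and duality. So the norm $\eta_k$ of $\Pi_k\colon L^a(Q_0)\to H$ tends to zero. We have $\|\Pi_k\iota_n\|_a\leq\eta_k\,n^{d/2-1-d/a}$, and $\|\Pi_k\iota_n\|_1^2\leq C/b_s(n)$ by \eqref{eq:b}. Hence \eqref{eq:hyp} gives
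\[
\limsup_{n\to\infty}\bE\bigl[|\Pi_k\Phi_n|^2\bigr]\leq C\eta_k^2 .
\]
By Fatou's lemma $\Phi$ is an $H$-valued random variable that obeys the same bound. The claim now follows from \cite[Theorem~3.2]{Bi99}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Non-degeneracy is Proposition~\ref{prop:nondeg}. With $m=d'/(d'-1)$ we have $d/2-d/d'=d/m-d/2$. Given $s$, we can thus choose a rational $a\in(1,m)$ with $s>d/a-d/2$. By Corollary~\ref{cor:trace}, \eqref{eq:hyp} holds with $y_n=0$, and Proposition~\ref{prop:tight} applies. The last assertion follows from Remark~\ref{rem:iso}.
\end{proof}

For the negative results we use the following observation.

\begin{lemma}\label{lem:nontight}
If $(\Phi_n)$ is tight in $H^{-s}(D)$, then $\sup_n\bE[\|\zeta\Phi_n\|^2_{H^{-s}(\R^d)}]<\infty$ for all $\zeta\in C_c^\infty(D)$. This holds for any environment.
\end{lemma}

\begin{proof}
Multiplication by $\zeta$ is bounded from $H^{-s}(D)$ to $H^{-s}(\R^d)$, so $(\zeta\Phi_n)$ is tight. A centred Gaussian vector $Y$ in a Hilbert space satisfies $\mathbf E|Y|^4\leq3(\mathbf E|Y|^2)^2$. By the Paley--Zygmund inequality, $|Y|^2\geq\mathbf E|Y|^2/2$ with probability at least $1/12$.
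\end{proof}

\section{Independent conductances}\label{sec:iid}
Consider the i.i.d.\ case and fix $s>d/2-1$. Let $\kappa:=2d$ if $\PP[\omega(e)=0]=0$, and $\kappa:=1$ otherwise. With $F(t):=\PP[0<\omega(e)<1/t]$, inspection of the edges at the origin gives
\begin{equation}\label{eq:Z}
c\,F(2dt)^\kappa\leq\PP[Z>t]\leq2d\,F(t)^\kappa,\qquad t>0 .
\end{equation}
The function $\psi_s$ in \eqref{eq:psi} is increasing, and $\psi_s(\lambda y)\leq\lambda^2\psi_s(y)$ for $\lambda\geq1$. Further, $\psi_s(b_s(n))\asymp n^d$, and $2^{kd}/b_s(2^k)$ decays geometrically because $s>d/2-1$. Summing geometric series, we find, for $y\geq0$,
\begin{equation}\label{eq:series}
1+\sum_{k\geq0}2^{kd}\,\one_{\{y>b_s(2^k)\}}\;\asymp\;1+\sum_{k\geq0}2^{kd}\Bigl(1\wedge\frac y{b_s(2^k)}\Bigr)\;\asymp\;1+\psi_s(y).
\end{equation}

\subsection{Resistance of the holes}
For $\alpha>0$ call an edge \emph{strong} if $\omega(e)\geq\alpha$, and \emph{weak} if $0<\omega(e)<\alpha$. By \cite[Proposition~2.3]{BP07}, applied to $\omega\wedge1$, we can fix $\alpha$ so small that the following holds. The strong edges form a supercritical percolation, with infinite cluster $\cC'$, and the diameter of the component of $\cC\setminus\cC'$ at a given site has an exponential tail.

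For $x\in\cC\setminus\cC'$ let the \emph{hole} $\cH_x$ be the set of sites that can be reached from $x$ by open paths avoiding $\cC'$. Among the self-avoiding open paths from $x$ that end at their first visit to $\cC'$, choose a path $\gamma_x$ that minimizes $\max_{e\in\gamma_x}1/\omega(e)$. Call this minimum $R_x$ and the endpoint $\pi(x)$. For all other $x$ let $\cH_x$ and $\gamma_x$ be empty, $R_x:=0$ and $\pi(x):=x$. All moments of $|\cH_0|$ are finite. Set $Y_x:=|\cH_x|^2R_x$.

\begin{lemma}\label{lem:holes}
If $\EE[\psi_s(Z)]<\infty$, then $\sum_{x\in\Lambda_n}Y_x=o(b_s(n))$, $\PP$-a.s.
\end{lemma}

\begin{proof}
If weak edges have probability zero, there are no holes, so assume otherwise. Let $\mathcal T$ be the $\sigma$-algebra that records which edges are closed, weak and strong. It determines $\cH_0$.

Let $t>1/\alpha$ and suppose that $R_0>t$. Let $A$ be the set of sites joined to $0$ by edges of conductance at least $1/t$. Then $A\subset\cH_0$, and every open edge leaving $A$ is weak with conductance below $1/t$. There are at least $\kappa$ such edges. Indeed, $0\in\cC$, and at least $2d$ lattice edges leave any non-empty finite set. Given $\mathcal T$, the weak conductances are i.i.d. A union bound over the edges touching $\cH_0$ and \eqref{eq:Z} give
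\[
\PP[R_0>t\mid\mathcal T]\leq(2d\,|\cH_0|)^\kappa\Bigl(\frac{F(t)}{F(1/\alpha)}\Bigr)^\kappa\leq C\,|\cH_0|^{2d}\,\PP[2dZ>t].
\]
Integrating against $\md\psi_s(t)$, we obtain
\[
\EE[\psi_s(Y_0)]\leq\EE\bigl[|\cH_0|^4\psi_s(R_0)\bigr]\leq\EE\Bigl[|\cH_0|^4\bigl(\psi_s(1/\alpha)+C|\cH_0|^{2d}\,\EE[\psi_s(Z)]\bigr)\Bigr]<\infty .
\]
Let $D\subset[-R,R]^d$. The $Y_x$ are identically distributed, so \eqref{eq:series} yields
\[
\sum_{k\geq0}\EE\Bigl[1\wedge\frac1{b_s(2^k)}\sum_{|x|_\infty\leq R2^k}Y_x\Bigr]\leq C\sum_{k\geq0}2^{kd}\,\EE\Bigl[1\wedge\frac{Y_0}{b_s(2^k)}\Bigr]<\infty .
\]
Thus $\sum_{|x|_\infty\leq R2^k}Y_x=o(b_s(2^k))$ a.s. The claim follows because $b_s(n)\asymp b_s(2^k)$ for $2^{k-1}\leq n\leq2^k$.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem~\ref{thm:iid}]
\textsc{Step 1.} Suppose that $\EE[\psi_s(Z)]<\infty$. Choose $1<a<a'<d/(d-1)$ with $s>d/a-d/2$. We verify \eqref{eq:hyp}. Write $\varphi=\varphi^{nD}$, and split it on $\Lambda_n$ as
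\[
\varphi=\varphi\circ\pi+(\varphi-\varphi\circ\pi).
\]

For the second term, $\varphi_x-\varphi_{\pi(x)}$ is a signed sum of the increments $\nabla\varphi(e)$, $e\in\gamma_x$. Let $N_e$ be the number of $x\in\Lambda_n$ with $e\in\gamma_x$. An open edge touches at most one hole, so $N_e\leq|\cH_x|$ for $e\in\gamma_x$. Moreover, $\gamma_x$ has at most $|\cH_x|$ edges. By \eqref{eq:thomson},
\[
\bE\bigl[|T(\varphi-\varphi\circ\pi)|^2\bigr]\leq\|T\|_1^2\sum_{e\text{ open}}\frac{N_e^2}{\omega(e)}=\|T\|_1^2\sum_{x\in\Lambda_n}\sum_{e\in\gamma_x}\frac{N_e}{\omega(e)}\leq\|T\|_1^2\sum_{x\in\Lambda_n}Y_x .
\]

For the first term let $\Lambda_n':=nD\cap\cC'$, and define $T'v:=T\bigl((v\circ\pi)|_{\Lambda_n}\bigr)$ for $v\in\R^{\Lambda_n'}$. Then $T(\varphi\circ\pi)=T'(\varphi|_{\Lambda_n'})$. A site $z$ has at most $1+\sum_{|y-z|=1}|\cH_y|$ preimages under $\pi$, and this stationary field has all moments. By H\"older's inequality and \eqref{eq:erg},
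\[
\|v\circ\pi\|_a\leq C\,n^{d/a-d/a'}\|v\|_{a'},\qquad\text{so that}\qquad\|T'\|_{a'}\leq C\,n^{d/a-d/a'}\|T\|_a .
\]
Let $\omega':=\alpha\one_{\{\omega\geq\alpha\}}$. Since $\cE(u)\geq\mathcal E^{\omega'}(u\one_{\cC'})$, formula \eqref{eq:var} shows that the covariance of $\varphi|_{\Lambda_n'}$ is dominated, as a quadratic form, by that of the field in the environment $\omega'$. By Remark~\ref{rem:iso}-(iii), Corollary~\ref{cor:trace} applies to $\omega'$ with exponent $a'$. Hence
\[
\bE\bigl[|T(\varphi\circ\pi)|^2\bigr]\leq C\,n^{2-d+2d/a'}\|T'\|_{a'}^2\leq C\,n^{2-d+2d/a}\|T\|_a^2 .
\]
So \eqref{eq:hyp} holds with $y_n=2\sum_{x\in\Lambda_n}Y_x$. Lemma~\ref{lem:holes} and Proposition~\ref{prop:tight} give the convergence in (i). Taking $s>d/2$ gives the convergence in (ii).

\step{2} Suppose that $\EE[\psi_s(Z)]=\infty$. Let $\mathcal S$ be the set of sites of $\cC$ with exactly $\kappa$ open edges. If $\kappa=2d$, then $\mathcal S=\Z^d$. If $\kappa=1$, then $\PP[0\in\mathcal S]>0$, because with positive probability a given neighbour of $0$ is joined to infinity by an open path avoiding $0$.

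Fix a closed ball $B\subset D$ with centre $x_0\neq0$ and radius less than $|x_0|/4$. For large $k$ the sets $2^kB$ are at mutual distance greater than one. By \eqref{eq:erg}, for large $k$ the set $2^kB$ contains at least $c2^{kd}$ sites of $\mathcal S$ of equal parity. Condition on the set of open edges. The variables $\mu^\omega(x)$ at all these sites are then independent. By \eqref{eq:Z}, each of them is less than $1/t$ with probability at least $F(2dt)^\kappa\geq c\,\PP[Z>2dt]$. For every $M\in\N$, \eqref{eq:series} shows that
\[
\sum_k2^{kd}\,\PP\bigl[Z>2dM\,b_s(2^k)\bigr]=\infty .
\]
By the second Borel--Cantelli lemma, a.s.\ there are a sequence of $n=2^k$ and sites $x_n\in nB\cap\cC$ along which $b_s(n)\mu^\omega(x_n)\to0$.

Let $\zeta\in C_c^\infty(D)$ equal one near $B$. Along this sequence, \eqref{eq:lower} with $u=\delta_{x_n}$ and \eqref{eq:b} give
\[
\bE\bigl[\|\zeta\Phi_n\|^2_{H^{-s}(\R^d)}\bigr]\geq\frac c{b_s(n)\,\mu^\omega(x_n)}\longrightarrow\infty .
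\]
By Lemma~\ref{lem:nontight} this completes (i). For (ii) take $s>d/2$. If $f\in C_c(D)$ has no zero in $B$, then \eqref{eq:lower} gives $\Var[\Phi_n(f)]\geq c\,n^{-d-2}/\mu^\omega(x_n)\to\infty$ along the same sequence. Countably many balls $B$ suffice for all non-zero $f$.
\end{proof}

\section{Optimality of the assumptions}\label{sec:opt}

\subsection{Regularity of the limit}
\begin{proof}[Proof of Theorem~\ref{thm:opt}-(i)]
Fix a non-zero $\zeta\in C_c^\infty(D)$, and let $f:=\zeta\me^{\mathrm i\xi\cdot}$. The continuum analogue of \eqref{eq:var}, with $f$ itself as test function, gives
\[
\mathbf E\bigl[|\Phi(f)|^2\bigr]\geq c\,\|f\|_{L^2}^4/\|\nabla f\|_{L^2}^2\geq c\,(1+|\xi|^2)^{-1}.
\]
By Theorem~\ref{thm:main} and Fatou's lemma,
\[
\liminf_{n\to\infty}\bE\bigl[\|\zeta\Phi_n\|^2_{H^{-s}(\R^d)}\bigr]\geq c\int_{\R^d}(1+|\xi|^2)^{-s-1}\,\md\xi .
\]
This is infinite for $s\leq d/2-1$, and Lemma~\ref{lem:nontight} applies.
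\end{proof}

\subsection{Clusters with large traps}
\begin{proof}[Proof of Theorem~\ref{thm:opt}-(ii) and (iii)]
\textsc{Step 1.} We construct the environment. Fix $\theta\in(0,d)$ and put $\ell_k:=\lceil2^{k\theta/d}/k\rceil$. Choose $k_0\geq1$ so large that $\ell_k$ is increasing for $k\geq k_0$. Independently, give each site $z$ the mark $k\geq k_0$ with probability $2^{-kd}$, and no mark otherwise. To a site $z$ with mark $k$ attach the cubes
\[
Q_z:=z+\{1,\dots,\ell_k\}^d,\qquad Q_z^*:=z+\{-2\ell_k,\dots,3\ell_k\}^d .
\]
Call $Q_z$ a \emph{trap} if $Q_z^*$ meets no $Q_y^*$ for which $y\neq z$ has a mark at least $k$. The enlarged cubes of different traps are disjoint. For each trap, close all edges leaving it except one, in a fixed position relative to $z$, and give that edge conductance $k^22^{-kd}$. All remaining edges have conductance one.

The open graph is connected and contains every site. The environment is a factor of an i.i.d.\ field, so Assumption~\ref{ass:law} holds. The conductances are bounded and $\EE[\nu^\omega(0)]\leq2d(1+\sum_kk^{-2})$, so Assumption~\ref{ass:mom} holds.

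\step{2} Let $\theta<1$. We prove \eqref{eq:iso} with $d'=(d-\theta)/(1-\theta)$. By Remark~\ref{rem:iso}-(ii) we may take $n$ large and $A\subset[-n,n]^d$ non-empty and connected by open edges. Let $A_0$ be the part of $A$ outside the traps.

Fix two directions $i\neq j$. Consider a lattice line in direction $i$ that crosses a trap $Q_z$ of side $\ell$. In coordinates relative to $z$, it has $j$-th coordinate $h\in\{1,\dots,\ell\}$. In the $(i,j)$-plane through the line, add to it the detour
\[
(-h,h)\to(-h,-h)\to(\ell+h,-h)\to(\ell+h,h),
\]
which lies in $Q_z^*\setminus Q_z$. Do this at every trap on the line, and delete the sites inside the traps. The result is an infinite connected open subgraph. If the line meets $A_0$, this subgraph contains an edge of $\partial^\omega A$. The detours are pairwise disjoint, so each edge belongs to at most two of the subgraphs for direction $i$. Hence each coordinate projection of $A_0$ has at most $2|\partial^\omega A|$ points. By the Loomis--Whitney inequality,
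\begin{equation}\label{eq:LW}
|A_0|^{1-1/d}\leq2\,|\partial^\omega A| .
\end{equation}

Put $V_z:=|Q_z|$ for marked sites and $V_z:=0$ for the others. Then $\EE[V_0^{d/\theta}]\leq C\sum_kk^{-d^2/\theta}<\infty$. So a.s.\ $V_z=o(|z|^\theta)$, and for large $n$ every trap $Q_z$ that meets $[-n,n]^d$ has $|z|_\infty\leq2n$. Also $\sum_{|z|_\infty\leq2n}V_z^{d/\theta}\leq Cn^d$ by \eqref{eq:erg}. If $A$ meets a trap and is not contained in it, then $A_0$ contains the outer endpoint of its open edge. So $A$ meets at most $1+|A_0|$ traps. H\"older's inequality, $|A_0|\leq Cn^d$ and \eqref{eq:LW} give
\[
|A|\leq|A_0|+C\,n^\theta\,(1+|A_0|)^{1-\theta/d}\leq C\,n^\theta\,|\partial^\omega A|^{m},\qquad m:=\frac{d-\theta}{d-1}.
\]
Since $1/m=1-1/d'$ and $\theta/m=1-d/d'$, this is \eqref{eq:iso}.

\step{3} Let $\theta\in(0,d)$ again, and fix a closed ball $B\subset D$. The probability that $2^kB$ contains a site with mark $k$ tends to $1-\me^{-|B|}$. Given that $z$ has mark $k$, the probability that $Q_z$ is not a trap is at most $C\sum_{j\geq k}\ell_j^d2^{-jd}$, which tends to zero. So, with probability bounded away from zero, $2^kB$ contains a site $z$ with mark $k$ for which $Q_z$ is a trap. This happens for infinitely many $k$ with positive probability. The latter event is not affected by changing finitely many marks, so it has probability one.

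For such $k$ put $n:=2^k$ and $u:=\one_{Q_z}$. Then $\cE(u)=k^2n^{-d}$ and $\ell_k/n\to0$. Let $\zeta\in C_c^\infty(D)$ equal one near $B$. By \eqref{eq:lower} and \eqref{eq:cube}, for $0\leq s<d/2$ and large $k$,
\[
\bE\bigl[\|\zeta\Phi_n\|^2_{H^{-s}(\R^d)}\bigr]\geq c\,k^{-2}n^{2d-2}(\ell_k/n)^{d+2s}=n^{2d-2-(1-\theta/d)(d+2s)-o(1)} .
\]
Given $d'>d$, choose $\theta\in(0,1)$ with $d'=(d-\theta)/(1-\theta)$. The exponent is then positive for $s<d/2-d/d'$, and (ii) follows from Lemma~\ref{lem:nontight}. For (iii) choose $\theta\in(1,d)$. If $f\in C_c(D)$ has no zero in $B$, then \eqref{eq:lower} gives
\[
\Var[\Phi_n(f)]\geq c\,k^{-2}n^{-2}\ell_k^{2d}=n^{2\theta-2-o(1)}\longrightarrow\infty .
\]
Again countably many balls suffice.
\end{proof}

\subsection{Layered environments}
\begin{proof}[Proof of Theorem~\ref{thm:opt}-(iv)]
Both environments below are stationary, and they are ergodic because the shift by $(1,\dots,1)$ is mixing. We may assume that $f\neq0$.

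Suppose first that $\int t^{-1}\lambda(\md t)=\infty$. Let $\xi^i_j$, for $1\leq i\leq d$ and $j\in\Z$, be i.i.d.\ with law $\lambda$, and put $\omega(\{x,x+e_i\}):=\xi^i_{x_i}$. Choose a closed cube $I_1\times\dots\times I_d$ on which $f>0$. Let $v_i\colon\Z\to[0,1]$ vanish off $nI_i$, equal one on its middle third, and be harmonic for the conductances $\xi^i$ in between. By the strong law of large numbers, the resistance of each outer third, divided by $n$, tends to infinity a.s. So $v_i$ has one-dimensional energy $o(1/n)$. The function $u(x):=\prod_iv_i(x_i)$ thus satisfies $\cE(u)=o(n^{d-2})$ and $\langle f_n,u\rangle\geq cn^d$. By \eqref{eq:var}, $\Var[\Phi_n(f)]\geq cn^{d-2}/\cE(u)\to\infty$.

Suppose now that $\int t^{-1}\lambda(\md t)<\infty=\int t\,\lambda(\md t)$. Let $\omega$ be constant along each lattice line, with i.i.d.\ values of law $\lambda$ on different lines. For $M\in\N$, Theorem~\ref{thm:main} applies to $\omega\wedge M$ on a ball containing $D$. For this environment the position field is orthogonal to all gradients, because $\omega(\{0,e_i\})=\omega(\{-e_i,0\})$. So $\chi=0$ and $\Sigma^2=2\,\EE[\omega(e)\wedge M]\,I$. By \eqref{eq:var}, lowering the conductances and enlarging the domain increases variances. Hence, a.s.,
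\[
\limsup_{n\to\infty}\Var[\Phi_n(f)]\leq\frac{C\,\|f\|_\infty^2}{\EE[\omega(e)\wedge M]},
\]
with $C$ depending only on $D$. Let $M\to\infty$.
\end{proof}

\end{document}
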